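\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\co}{\operatorname{co}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\title{Optimal Control Problems with Variable Time Delays:\\ the Integral Weierstrass Condition and its Exact Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We derive a nonsmooth Maximum Principle for optimal control problems with a pathwise state constraint and time-dependent delays in state and control. The delays need not be monotone, commensurate or commuting. We then determine exactly for which control delays the Weierstrass condition holds in the integral form stated by Boccia and Vinter for constant delays. For bounded data the criterion is an ergodic property of the delays. It is met by any single delay, and by any number of piecewise linear or commuting delays. It fails for explicit pairs of analytic delays arbitrarily close to constants, and for these the integral condition is false. We also give the criterion for unbounded data. For constant delays, and a horizon no shorter than the longest delay, the theorem in the preprint of Boccia and Vinter is true as stated if and only if the delays span a space of dimension at most two over the rationals.
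\end{abstract}

\section{Introduction}

The problems studied here ask for the minimum of a cost
$$
J(x,u)=g(x(S),x(T))+\int_S^T L\big(t,\{x(\sigma_j(t))\}_{j=0}^K,\{u(\theta_k(t))\}_{k=0}^N\big)\,dt
$$
among the solutions of
$$
\dot x(t)=f\big(t,\{x(\sigma_j(t))\}_{j=0}^K,\{u(\theta_k(t))\}_{k=0}^N\big),\qquad u(t)\in U(t),
$$
that meet an endpoint constraint and a pathwise state constraint. The maps $\sigma_j$ and $\theta_k$ record the delayed times. Thus $t-\theta_k(t)\ge0$ is the $k$'th control delay at time $t$.

When the control is delayed, the Weierstrass condition has two forms. The pointwise form changes the control at a single instant. The integral form compares the minimizer with an arbitrary control function, so that all the control arguments change together, and it is stronger. Boccia and Vinter \cite[Thm.~2.1]{BV} state a Maximum Principle with the integral form for Lipschitz data and constant, possibly non-commensurate, delays. Vinter \cite{V2} treats state constraints, again with constant delays. The argument in \cite{BV} rests on an idea of Warga and Zhu \cite{WZ}: simultaneous rational approximation yields rapidly oscillating sets that are nearly invariant under all the delays.

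Variable control delays have been studied for smooth data. Kharatishvili and Tadumadze \cite{KT} consider monotone delays. Alkhazishvili \cite{Alk} obtains a linearized integral condition without commensurability. Matveev proves a Maximum Principle for general delays with state constraints \cite{M1}, and examines the difference between the pointwise and integral forms \cite{M2}. Relaxation with shifted controls is discussed in \cite{RWZ} and by Stepanov \cite{St}, in whose work a nonergodicity condition on the shifts appears. We have not had access to the full texts of these papers. We therefore claim no priority for the smooth case of the pointwise condition, or for smooth cases of the sufficient conditions in Thm.~\ref{suff}. The contributions of the present paper are the following.

{\it Variable Delays:} Thm.~\ref{main} is a nonsmooth Maximum Principle for $W^{1,1}$ local minimizers of state constrained problems. The state delays are merely measurable. The maps $\theta_k$ are piecewise absolutely continuous with $\dot\theta_k\neq0$ a.e.; without the last condition $u\circ\theta_k$ would depend on the values of $u$ on a null set. One set of multipliers satisfies the pointwise condition, and also the integral condition for variations supported on what we call {\it divisible} sets.

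{\it The Weierstrass Condition:} This class of sets cannot be enlarged, whatever the delays: every set that is not divisible carries a counterexample with bounded data (Thm.~\ref{char}). The whole time interval is divisible for one arbitrary control delay, and for any number of piecewise linear or commuting delays (Thm.~\ref{suff}). But the natural extension of the theorem of \cite{BV} to all smooth delays is false. It fails for one constant and one analytic delay, with dynamics $\dot x=u$ and a bilinear cost (Thm.~\ref{example}).

{\it Unbounded Data:} In \cite{BV} the integral condition is asserted for every control along which the Hamiltonian is integrable. Thm.~\ref{unbounded} identifies the delays for which this is correct. It is correct for constant delays of rational rank at most two, and incorrect for three rationally independent constant delays. So the integrability proviso in Thm.~\ref{main} cannot be omitted. (Statements about \cite{BV} refer to the arXiv version.)

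{\it Methods:} The use of Ekeland's Theorem follows Clarke \cite{C}, and the smoothing of the data follows Warga \cite{W}. Divisibility adapts the asymptotically invariant sequences of ergodic theory \cite{Sch,JS}; it expresses the absence of a strongly ergodic component. Two deep results are quoted. Thm.~\ref{suff} uses the theorem of Connes, Feldman and Weiss \cite{CFW}. Thm.~\ref{example} uses an expansion theorem of Boutonnet, Ioana and Salehi Golsefidy \cite{BIS}, which extends work of Bourgain and Yehudayoff \cite{BY}.

{\it Notation:} $\B$ is the closed Euclidean unit ball and $a^+=\max\{a,0\}$. Subsets of the line or circle are understood to be Lebesgue measurable. We write $|A|$ for the measure of $A$ and $\chi_A$ for its indicator function. The limiting subdifferential and limiting normal cone are written $\partial$ and $N_C$; see \cite{V}. For $\psi(t,x)$ Lipschitz in $x$,
$$
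\partial_x^>\psi(t,x):=\co\{\lim_i\nabla_x\psi(t_i,x_i):\ (t_i,x_i)\to(t,x),\ \psi(t_i,x_i)>0\}.
$$
Weak$^*$ convergence of functions refers to $L^\infty$. This topology is metrizable on bounded sets, which justifies the diagonal arguments below.

\section{Necessary Conditions for Problems with Variable Delays}

Let $I=[S,T]$. Write $x_\sigma(t)=\{x(\sigma_j(t))\}_{j=0}^K$, $u_\theta(t)=\{u(\theta_k(t))\}_{k=0}^N$ and $U_\theta(t)=\prod_kU(\theta_k(t))$. The problem is
$$
(P)\left\{
\begin{array}{l}
\mbox{Minimize }\ g(x(S),x(T))+\int_I L(t,x_\sigma(t),u_\theta(t))\,dt\\[2pt]
\mbox{over $x\in W^{1,1}(I;\R^n)$ and measurable $u:I\to\R^m$ such that}\\[2pt]
\dot x(t)=f(t,x_\sigma(t),u_\theta(t)),\quad u(t)\in U(t)\quad\mbox{a.e.},\\[2pt]
\psi(t,x(t))\le0\ \mbox{ for all }t\in I,\qquad (x(S),x(T))\in C.
\end{array}\right.
$$
A pair $(x,u)$ is {\it feasible} if it meets the constraints and the cost integrand is integrable. A feasible pair $(\bar x,\bar u)$ is a {\it $W^{1,1}$ local minimizer} if it minimizes the cost among feasible pairs with $\|x-\bar x\|_{W^{1,1}}$ sufficiently small. Every $L^\infty$ local minimizer has this property. A {\it selector} is a measurable $u$ with $u(t)\in U(t)$ a.e.

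The hypotheses are, for some $\epsilon>0$:
\begin{itemize}
\item[(H0):] $\sigma_j,\theta_k:I\to I$ are measurable, $\sigma_j(t)\le t$, $\theta_k(t)\le t$ and $\sigma_0(t)=\theta_0(t)=t$. There is a partition of $I$ into finitely many intervals on each of which the $\theta_k$'s are absolutely continuous, and $\dot\theta_k\ne0$ a.e.
\item[(H1):] $C$ is closed and $g$ is Lipschitz on $(\bar x(S),\bar x(T))+\epsilon\B$.
\item[(H2):] The graph of $U$, and $(f,L)(\cdot,z,\cdot)$ for each $z$, are Lebesgue$\,\times\,$Borel measurable.
\item[(H3):] There is a finite, Lebesgue$\,\times\,$Borel measurable function $\kappa(t,w)$, with $\kappa(t,\bar u_\theta(t))$ integrable, such that $(f,L)(t,\cdot,w)$ is $\kappa(t,w)$-Lipschitz on $\bar x_\sigma(t)+\epsilon\B$ for all $w\in U_\theta(t)$, a.e. $t$.
\item[(H4):] $\psi$ is upper semicontinuous and, for some constant $k_\psi$, $\psi(t,\cdot)$ is $k_\psi$-Lipschitz on $\bar x(t)+\epsilon\B$ for all $t$.
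\end{itemize}

Initial data are accommodated as in \cite{BV}. Given delays $h_k(t)\in[0,h]$ on $[0,T]$, take
\begin{equation}\label{history}
I=[-h,T],\qquad \theta_k(t)=t-h_k(t)\ \mbox{ for }t\ge0,\qquad \theta_k(t)=t\ \mbox{ for }t<0,
\end{equation}
and likewise for the state delays. On $[-h,0)$ put $f=0$ and let $L$ be the cost of the initial data. Those initial data that are choice variables become the control on $[-h,0)$. The problem of \cite{BV} is the case of constant $h_k$'s, $\sigma=\theta$ and $\psi\equiv-1$.

At time $t$ the system reads the control on the finite set $e(t):=\{\theta_0(t),\dots,\theta_N(t)\}$. For $A\subset E\subset I$ define
$$
\widehat A:=\{t\in I: e(t)\cap A\neq\emptyset\},\qquad
\cut_E(A):=\{t\in I: e(t)\mbox{ meets both $A$ and $E\setminus A$}\}.
$$
A sequence of sets $A_\nu\subset E$ is {\it asymptotically invariant in $E$} if $|\cut_E(A_\nu)|\to0$. We call $E$ {\it divisible} if there is such a sequence with
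$$
\chi_{A_\nu}\to\tfrac12\chi_E\quad\mbox{weakly}^*.
$$
This property involves only the control delays. A subset $E'$ of a divisible set $E$ is divisible, because $\cut_{E'}(A\cap E')\subset\cut_E(A)$.

Finally, a {\it mixture} of a finite set $V$ of selectors is a function $w(t)=\{v_k(\theta_k(t))\}_{k=0}^N$ with $v_0,\dots,v_N\in V$.

\begin{thm}\label{main}
Let $(\bar x,\bar u)$ be a $W^{1,1}$ local minimizer for $(P)$, and assume (H0)--(H4). Then there exist $\lambda\ge0$, a function $p:I\to\R^n$ of bounded variation, $\zeta_0,\dots,\zeta_K\in L^1(I;\R^n)$, a finite Borel measure $\mu\geq0$ on $I$ and a bounded Borel function $\gamma:I\to\R^n$ such that, with
$$
q(t):=p(t)+\int_{[S,t]}\gamma\,d\mu,\qquad H(t,z,w):=q(t)\cdot f(t,z,w)-\lambda L(t,z,w)
$$
and $\bar H(t,w):=H(t,\bar x_\sigma(t),w)$, the following hold.
\begin{itemize}
\item[(a):] (nontriviality) $(\lambda,p,\mu)\ne0$.
\item[(b):] (adjoint inclusion) $\{\zeta_j(t)\}\in\co\partial_zH(t,\bar x_\sigma(t),\bar u_\theta(t))$ a.e., and
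$$
p(t)=p(T)+\sum_{j=0}^K\int_{\{s:\,\sigma_j(s)\ge t\}}\zeta_j(s)\,ds\quad\mbox{for all }t\in I.
$$
\item[(c):] (integral Weierstrass condition)
\begin{equation}\label{W}
\int_I\bar H(t,v_\theta(t))\,dt\le\int_I\bar H(t,\bar u_\theta(t))\,dt
\end{equation}
for every selector $v$ such that $\{v\ne\bar u\}$ is divisible and, for each mixture $w$ of $\{v,\bar u\}$, $\bar H(t,w(t))$ is bounded below by an integrable function.
\item[(d):] (transversality) $(p(S),-q(T))\in\lambda\partial g(\bar x(S),\bar x(T))+N_C(\bar x(S),\bar x(T))$.
\item[(e):] $\gamma(t)\in\partial_x^>\psi(t,\bar x(t))$ $\mu$-a.e., and $\mu$ is supported in $\{t:\psi(t,\bar x(t))=0\}$.
\end{itemize}
The same multipliers satisfy
\begin{itemize}
\item[(c$^*$):] (pointwise Weierstrass condition) For a.e. $s\in I$, $\bar u(s)$ maximizes over $a\in U(s)$ the function
$$
\mathcal H(s,a):=\sum_{k=0}^N\ \sum_{t\in I_k,\ \theta_k(t)=s}\frac{\bar H(t,\bar u^{s,a}_\theta(t))}{|\dot\theta_k(t)|}.
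$$
Here $I_k=\{t:\theta_k(t)\ne\theta_l(t)\mbox{ for all }l<k\}$, and $\bar u^{s,a}$ is $\bar u$ with its value at $s$ replaced by $a$.
\end{itemize}
\end{thm}

The proof is in Section \ref{proofmain}.

{\bf Comments}
\begin{itemize}
\item[(a):] If the $\sigma_j$'s are as regular as the $\theta_k$'s, then $p$ is absolutely continuous and solves the advanced equation $-\dot p(t)=\sum_j\sum_{\sigma_j(s)=t}\zeta_j(s)/|\dot\sigma_j(s)|$. For constant delays, the components $p_k$ of the costate in \cite{BV} are recovered from $-\dot p_k(t-h_k)=\zeta_k(t)$, and (c$^*$) becomes the usual pointwise condition.
\item[(b):] The proviso on mixtures in (c) is automatic if $|(f,L)(t,\bar x_\sigma(t),w)|$ has an integrable bound independent of $w\in U_\theta(t)$. If in addition $I$ is divisible, (\ref{W}) holds for all selectors.
\end{itemize}

\section{The Range of the Integral Weierstrass Condition}

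Throughout, the delays satisfy (H0). A {\it multiplier set} is a collection $(\lambda,p,\zeta,\mu,\gamma)$ satisfying (a), (b), (d) and (e).

\begin{thm}\label{char}
Fix the control delays and a set $E\subset I$. The following are equivalent.
\begin{itemize}
\item[(i):] $E$ is divisible.
\item[(ii):] For every problem $(P)$ with these control delays and bounded $f,L$, and every $W^{1,1}$ local minimizer at which (H1)--(H4) hold, some multiplier set satisfies (\ref{W}) for all selectors $v$ that agree with $\bar u$ outside $E$.
\end{itemize}
If (i) fails, then (ii) fails for a global minimizer of a problem with no pathwise state constraint, in which $f$ and $L$ do not depend on the state.
\end{thm}

\begin{thm}\label{suff}
$I$ is divisible in each of the following cases.
\begin{itemize}
\item[(i):] $N\le1$.
\item[(ii):] There is a countable amenable group $\Gamma$ of Borel bijections of $\R$, preserving null sets, such that $\theta_k(t)\in\Gamma t$ for a.e. $t$ and all $k$.
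\end{itemize}
Case (ii) includes constant delays, piecewise linear delays, and maps $\theta_k$ that agree piecewise with members of a commuting family of $C^1$ diffeomorphisms of $\R$.
\end{thm}

\begin{thm}\label{example}
Take $a\in(0,1)$ and $\beta>2\arcsin a$ such that $a$ and $\cos\beta$ are rational and
$$
\tau:=\frac{2(1+\cos\beta)}{1-a^2}\in(0,4)\setminus\Z;
$$
for instance $a=1/2$, $\beta=\pi/2$. Put
$$
h_1(t)=\pi,\qquad h_2(t)=\beta+2\arctan\frac{a\sin t}{1+a\cos t},\qquad \varphi(r,s)=r+s-2rs.
$$
There is $c>0$ such that, for all sufficiently large $T\in2\pi\Z$, the problem
$$
\left\{
\begin{array}{l}
\mbox{Minimize }\ \int_0^T\big(\sum_{k=1}^2\varphi(u(t),u(t-h_k(t)))-c\,u(t)\big)\,dt\ \mbox{ subject to}\\[3pt]
\dot x(t)=u(t)\in[0,1]\ \mbox{ a.e. on }[0,T],\quad u(t)=0\ \mbox{ for }t<0,\quad x(0)=0,\quad x(T)\le1
\end{array}\right.
$$
has the unique minimizing control $\bar u\equiv0$, and no multiplier set satisfies (\ref{W}) for $v=\chi_{[0,T]}$.
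\end{thm}

We turn to unbounded data. Say that the control delays have the {\it unrestricted Weierstrass property} if, for every problem $(P)$ with these control delays and every $W^{1,1}$ local minimizer at which (H1)--(H4) hold, some multiplier set satisfies (\ref{W}) for all selectors $v$ with $\bar H(t,v_\theta(t))$ integrable. Call $I$ {\it exhaustible} if, for every measurable $\phi:I\to[0,\infty)$ and every $\eta>0$, there is $A\subset I$ with
\begin{equation}\label{exh}
|I\setminus A|<\eta,\qquad \int_{\widehat A}\phi\,dt<\infty,\qquad\int_{\cut_I(A)}\phi\,dt<\eta.
\end{equation}

\begin{thm}\label{unbounded}
{\bf (A):} The unrestricted Weierstrass property holds if and only if $I$ is divisible and exhaustible. In that case the multipliers of Thm.~\ref{main} serve.

{\bf (B):} Take constant delays $0=h_0<\dots<h_N=h$ in (\ref{history}), and let $r$ be the dimension of their span over $\Q$. If $r\le2$, the property holds. If $r\ge3$ and $T\ge h$, it fails, even for a global minimizer of a problem with bounded $f$ and no pathwise state constraint, in which $f$ and $L$ do not depend on the state.
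\end{thm}

{\bf Comments}
\begin{itemize}
\item[(a):] By Thm.~\ref{suff}, two is the least number of control delays in a counterexample with bounded data. If $\beta>0$ and $\cos\beta\in\Q\cap(-1,1)$, every sufficiently small rational $a>0$ is allowed in Thm.~\ref{example}. After rescaling time, every pair of positive constant delays is therefore a $C^\infty$ limit of analytic pairs for which the integral condition fails on some horizon.
\item[(b):] In Thm.~\ref{example}, drop the constraint $x(T)\le1$ and consider the attainable pairs $(x(T),J)$. They include $(0,0)$ and a point with $J<0$, but no point with $x(T)\leq 1$ and $J<0$. The closure of this set is thus not convex, so convexity of the relaxed problem requires some hypothesis on the delays.
\item[(c):] The counterexample in Thm.~\ref{unbounded}(B) satisfies all the hypotheses of \cite[Thm.~2.1]{BV}. Step 5 of the proof there, which removes the integrable bounds, uses sets of small measure that are invariant under all the delays. For non-commensurate delays such sets need not exist. For all constant delays, Thms.~\ref{main} and \ref{suff} give the conclusion of \cite{BV} subject to the proviso on mixtures.
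\end{itemize}

\section{Proof of Theorem \ref{main}}\label{proofmain}

By (H0) we have the change of variables formula
\begin{equation}\label{area}
\int_I\phi(t)|\dot\theta_k(t)|\,dt=\int_I\ \sum_{\theta_k(t)=s}\phi(t)\,ds\qquad(\phi\ge0\mbox{ measurable}).
\end{equation}
So $\theta_k^{-1}(s)$ is finite for a.e. $s$, and preimages of null sets are null. Images of measurable sets are measurable, with $|\theta_k(A)|\le\int_A|\dot\theta_k|$. It follows that $|\widehat A|\to0$ as $|A|\to0$. Also $a\mapsto a\circ\theta_k$ is weak$^*$ continuous, because $\theta_k$ carries absolutely continuous measures to absolutely continuous measures.

We use two lemmas. The first follows from Picard iteration and Gronwall's inequality, since $\sigma_j(t)\le t$.

\begin{lem}\label{ode}
Let $F(t,z)$ be measurable in $t$, and $M(t)$-bounded and $M(t)$-Lipschitz in $z$, where $M\in L^1$. For each $\xi$ the equation $\dot x=F(t,x_\sigma)$, $x(S)=\xi$, has a unique solution. For every continuous $y$,
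$$
\|x-y\|_{L^\infty}\le e^{(K+1)\|M\|_{L^1}}\sup_t\Big|y(t)-\xi-\int_S^tF(s,y_\sigma(s))\,ds\Big|.
$$
\end{lem}

\begin{lem}\label{K}
Let $\mathcal K(E)\subset L^\infty(E)$ consist of the weak$^*$ limits of the indicator functions of asymptotically invariant sequences in $E$. Then $\mathcal K(E)$ is weak$^*$ compact, and if it contains $a$ and $b$ it contains $ab$ and $a+b-2ab$. In particular, if $E$ is divisible, $\mathcal K(E)$ contains the constants $2^{-r}$, $r=1,2,\dots$
\end{lem}

\begin{proof}
The set is bounded, and is closed by a diagonal argument. Let the sequences $A_\nu$ and $B_\nu$ yield $a$ and $b$. Then $\lim_\nu\lim_{\nu'}\chi_{A_\nu\cap B_{\nu'}}=ab$ and $\lim_\nu\lim_{\nu'}\chi_{A_\nu\triangle B_{\nu'}}=a+b-2ab$. The cuts of both sets lie in $\cut_E(A_\nu)\cup\cut_E(B_{\nu'})$. Now take diagonal sequences.
\end{proof}

{\bf Step 1:} {\it Reductions and truncation.}

We may assume $L\equiv0$. Indeed, adjoin a state $x^0$ with $\dot x^0=L$ and $x^0(S)=0$, and add $x^0(T)$ to $g$. By (b), (d) and (e) its costate is the constant $-\lambda$, which gives the stated conditions.

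Compose $g$, $f(t,\cdot,w)$ and $\psi(t,\cdot)$ with the projections onto the balls in (H1), (H3) and (H4). This changes nothing near $\bar x$ and makes the Lipschitz conditions global. Now
$$
\kappa^*(t,w):=(1+\epsilon)\kappa(t,w)+|f(t,\bar x_\sigma(t),w)|
$$
is both a bound and a Lipschitz constant for $f(t,\cdot,w)$, and $\bar\kappa(t):=\kappa^*(t,\bar u_\theta(t))$ is integrable.

Let $V$ be a finite set of selectors containing $\bar u$. Let $M_V(t)$ be the maximum of $\kappa^*(t,w(t))$ over the mixtures $w$ of $V$. The sets
$$
Z_R:=\bigcup_k\theta_k(\{M_V>R\})
$$
decrease to a null set as $R\to\infty$. For $v\in V$ define the {\it truncation} $v^R$ to be $\bar u$ on $Z_R$ and $v$ elsewhere. If $M_V(t)>R$, then $e(t)\subset Z_R$. Hence
\begin{equation}\label{trunc}
M_{\{v^R:\,v\in V\}}\le\max\{R,\bar\kappa\},\qquad v^R_\theta(t)=v_\theta(t)\ \mbox{ for all large $R$, a.e. }t.
\end{equation}

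Call a selector $v$ {\it regular} if $\{v\ne\bar u\}$ is divisible and $M_{\{v,\bar u\}}\in L^1$. Put
$$
b_v(t):=f(t,\bar x_\sigma(t),v_\theta(t))-f(t,\bar x_\sigma(t),\bar u_\theta(t)).
$$
Since $L^1$ is separable, there are regular selectors $v_1,v_2,\dots$ such that the $b_{v_l}$'s are $L^1$ dense in $\{b_v:v\mbox{ regular}\}$.

{\bf Step 2:} {\it Construction of a smoothed problem with a nearby minimizer.}

Fix an integer $i\geq 1$. Truncate $V=\{\bar u,v_1,\dots,v_i\}$ at a level $R$ so large that $\tilde v_l:=v_l^R$ satisfies
\begin{equation}\label{bclose}
\|b_{\tilde v_l}-b_{v_l}\|_{L^1}\le2^{-i},\qquad l\le i.
\end{equation}
This is possible by dominated convergence, since $|b_{v_l^R}|\le2M_{\{v_l,\bar u\}}$. By (\ref{trunc}), $M_i:=M_{\{\bar u,\tilde v_1,\dots,\tilde v_i\}}$ is integrable.

Let $X$ be the set of triples $\omega=(\xi,c,u)$ in which $\xi\in\R^n$, $c\in C$, and $u$ is measurable with $u(t)\in\{\bar u(t),\tilde v_1(t),\dots,\tilde v_i(t)\}$ a.e. It is complete in the metric
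$$
d(\omega,\omega')=|\xi-\xi'|+|c-c'|+|\{u\ne u'\}|.
$$
Let $x_\omega$ be the trajectory with initial state $\xi$ and control $u$. By Lemma \ref{ode} and the differential equation, $\omega\mapsto x_\omega$ is continuous into $W^{1,1}$. Put $\bar c=(\bar x(S),\bar x(T))$, $\bar\omega=(\bar x(S),\bar c,\bar u)$ and $\Psi(x)=\max_t\psi(t,x(t))^+$. For $\rho>0$ define the continuous function
$$
\Phi(\omega):=\Big(\big[(g(c)-g(\bar c)+\rho^2)^+\big]^2+|(x_\omega(S),x_\omega(T))-c|^2+\Psi(x_\omega)^2\Big)^{1/2}.
$$
By local optimality there is a closed ball $X_0$ about $\bar\omega$, independent of $\rho$, on which $\Phi>0$. As $\Phi(\bar\omega)=\rho^2$, Ekeland's Theorem gives $\omega'$, with $d(\omega',\bar\omega)\le\rho$, that minimizes $\Phi+\rho\,d(\cdot,\omega')$ over $X_0$.

For $0<\delta\le\rho\le1$ let $f^\delta$ and $\psi^\delta$ be the convolutions of $f$ and $\psi$, in the state variables, with smooth even probability densities supported in $\delta\B$. Let $x^\delta_\omega$ be the trajectory for $f^\delta$. By Lemma \ref{ode}, $\|x_\omega^\delta-x_\omega\|_{L^\infty}=O(\delta)$ uniformly on $X_0$.

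By Ascoli's Theorem the set $\{x_\omega:\omega\in X_0\}$ has a finite $\delta$-net in the uniform norm. For each $x$ in the net choose a time at which $\psi(t,x(t))$ is largest, and let $\mathcal T$ be the set of these times. Choose $P\ge2$ with $(\#\mathcal T)^{1/P}\le1+\delta$, and put
$$
a_t(x):=(\psi^\delta(t,x(t))-2k_\psi\delta)^+,\qquad \Psi^\delta(x):=\Big(\sum_{t\in\mathcal T}a_t(x)^P\Big)^{1/P}.
$$
Then $(\Psi^\delta)^2$ is a $C^1$ function of finitely many values of $x$, and $\Psi^\delta(x^\delta_\omega)\to\Psi(x_\omega)$ uniformly on $X_0$ as $\delta\downarrow0$. Define $\Phi^\delta$ as $\Phi$, with $x_\omega^\delta$ and $\Psi^\delta$ in place of $x_\omega$ and $\Psi$. It is continuous, and $\Delta:=\sup_{X_0}|\Phi^\delta-\Phi|\to0$ as $\delta\downarrow0$.

The point $\omega'$ minimizes $\Phi^\delta+\rho\,d(\cdot,\omega')$ to within $2\Delta$. A second application of Ekeland's Theorem, and the triangle inequality, give $\omega^*=(\xi^*,c^*,u^*)$ with $d(\omega^*,\omega')\le2\Delta/\rho$ and
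\begin{equation}\label{eke}
\Phi^\delta(\omega)\ge\Phi^\delta(\omega^*)-2\rho\,d(\omega,\omega^*)\quad\mbox{for all }\omega\in X_0.
\end{equation}
Since $\Phi(\omega')>0$, we can take $\delta$ so small that $\Phi^\delta(\omega^*)>0$ and $d(\omega^*,\bar\omega)\le2\rho$. Write $x^*=x^\delta_{\omega^*}$ and $\Omega_i=\{t:u^*_\theta(t)\ne\bar u_\theta(t)\}$. If $\rho$ was chosen small enough, $\omega^*$ is interior to $X_0$ and
\begin{equation}\label{small}
\rho+|\Omega_i|+\int_{\Omega_i}M_i\,dt+(1+\|M_i\|_{L^1})(\delta+\|x^*_\sigma-\bar x_\sigma\|_{L^\infty})\le2^{-i}.
\end{equation}

{\bf Step 3:} {\it Approximate multipliers.}

Define $\lambda\ge0$, $\eta=(\eta_0,\eta_1)\in\R^{2n}$ and $\beta\ge0$ by
$$
\Phi^\delta(\omega^*)\,(\lambda,\eta,\beta)=\big((g(c^*)-g(\bar c)+\rho^2)^+,\ (x^*(S),x^*(T))-c^*,\ \Psi^\delta(x^*)\big).
$$
Let $\mu$ give mass $\beta\,(a_t(x^*)/\Psi^\delta(x^*))^{P-1}$ to each $t\in\mathcal T$, with $\mu=0$ if $\beta=0$. Let $\gamma(t)=\nabla_x\psi^\delta(t,x^*(t))$ on $\mathcal T$. The numbers $a_t(x^*)/\Psi^\delta(x^*)$ have $P$'th powers summing to one, so, using H\"older's inequality,
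\begin{equation}\label{norm}
\lambda^2+|\eta|^2+\beta^2=1,\qquad\beta\le\mu(I)\le2\beta.
\end{equation}
Regard $\Phi^\delta$ as a function of $c$ and the trajectory. Its derivative with respect to the trajectory, at $(c^*,x^*)$, is
$$
D(y)=\eta_0\cdot y(S)+\eta_1\cdot y(T)+\int_I\gamma\cdot y\,d\mu.
$$
Put $F_0(t,z)=f^\delta(t,z,u^*_\theta(t))$. Define $q$ and $\zeta$ by
\begin{equation}\label{volt}
q(t)=-\eta_1-\int_{(t,T]}\gamma\,d\mu+\sum_j\int_{\{\sigma_j\ge t\}}\zeta_j\,ds,\qquad
\zeta_j(s)=\nabla_{z_j}F_0(s,x_\sigma^*(s))^{\top}q(s),
\end{equation}
and let $p(t)=q(t)-\int_{[S,t]}\gamma\,d\mu$. Since $\sigma_j(s)\ge t$ implies $s\ge t$, (\ref{volt}) is a linear Volterra equation with a unique bounded solution. We have $|\nabla_zF_0|\le\bar\kappa+M_i\chi_{\Omega_i}$. So (\ref{small}), (\ref{norm}) and Gronwall's inequality give $|q|\le Q$, with $Q$ independent of $i$.

Suppose that $b\in L^1$ and $\dot y=\nabla_zF_0(t,x^*_\sigma)y_\sigma+b$. Multiply (\ref{volt}) by $\dot y(t)$, integrate, and use Fubini's Theorem:
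$$
\int_Iq\cdot\dot y\,dt=-\eta_1\cdot(y(T)-y(S))-\int_I\gamma\cdot(y-y(S))\,d\mu+\sum_j\int_I\zeta_j\cdot(y\circ\sigma_j-y(S))\,ds.
$$
The left side also equals $\sum_j\int\zeta_j\cdot(y\circ\sigma_j)+\int q\cdot b$. Since $p(S)=-\eta_1-\int_I\gamma\,d\mu+\sum_j\int_I\zeta_j$, we obtain
\begin{equation}\label{dual}
D(y)=(\eta_0-p(S))\cdot y(S)-\int_Iq\cdot b\,dt.
\end{equation}
Vary $\xi$ alone in (\ref{eke}) and use (\ref{dual}) with $b=0$. Then vary $c$ alone and use the sum and chain rules for limiting subdifferentials. This yields
\begin{equation}\label{trans}
|p(S)-\eta_0|\le2\rho,\qquad -q(T)=\eta_1,\qquad\eta\in\lambda\partial g(c^*)+N_C(c^*)+2\rho\B.
\end{equation}

We now vary the control. Fix $l\le i$. The set $E=\{\tilde v_l\ne\bar u\}$ is divisible, being a subset of $\{v_l\neq\bar u\}$. Let $\tilde u$ equal $\tilde v_l$ on $E$ and $u^*$ elsewhere, and put $F_1(t,z)=f^\delta(t,z,\tilde u_\theta(t))$. Then $F_1=F_0$ for $t\notin\widehat E$.

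Take $\alpha=2^{-r}$. Lemma \ref{K} provides a sequence $A_\nu$, asymptotically invariant in $E$, with $\chi_{A_\nu}\to\alpha\chi_E$ weakly$^*$. Let $u_\nu$ equal $\tilde u$ on $A_\nu$ and $u^*$ elsewhere. For $t\notin\cut_E(A_\nu)$,
$$
f^\delta(t,z,(u_\nu)_\theta(t))=F_0(t,z)+\chi_{\widehat{A_\nu}}(t)\,(F_1-F_0)(t,z).
$$
On $\theta_k^{-1}(E)\setminus\cut_E(A_\nu)$ we have $\chi_{\widehat{A_\nu}}=\chi_{A_\nu}\circ\theta_k$. The sets $\theta_k^{-1}(E)$ cover $\widehat E$, so $\chi_{\widehat{A_\nu}}\to\alpha\chi_{\widehat E}$ weakly$^*$.

Let $x^\alpha$ solve $\dot x=(F_0+\alpha(F_1-F_0))(t,x_\sigma)$, $x(S)=\xi^*$. By the above, the indefinite integrals of $f^\delta(t,x^\alpha_\sigma,(u_\nu)_\theta)-\dot x^\alpha$ tend to zero pointwise. They are equicontinuous, so the convergence is uniform. By Lemma \ref{ode} the trajectories $x^\delta_{\omega_\nu}$ of $\omega_\nu=(\xi^*,c^*,u_\nu)$ converge uniformly to $x^\alpha$. Also $\limsup_\nu d(\omega_\nu,\omega^*)\le\alpha|I|$.

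As $\alpha\downarrow0$, $(x^\alpha-x^*)/\alpha$ converges uniformly to the solution $y$ of the linearized equation with $y(S)=0$ and $b=(F_1-F_0)(t,x^*_\sigma)$. For small $\alpha$ insert $\omega_\nu$ in (\ref{eke}) and let $\nu\to\infty$. Then divide by $\alpha$ and let $r\to\infty$. We get $D(y)\ge-2\rho|I|$, which by (\ref{dual}) says that $\int q\cdot b\le2\rho|I|$.

Outside $\Omega_i$ we have $u^*_\theta=\bar u_\theta$ and $\tilde u_\theta=(\tilde v_l)_\theta$. Hence (\ref{small}) gives $\|b-b_{\tilde v_l}\|_{L^1}\le4\cdot2^{-i}$. With (\ref{bclose}),
\begin{equation}\label{appW}
\int_Iq\cdot b_{v_l}\,dt\le(2|I|+5Q)\,2^{-i},\qquad l\le i.
\end{equation}

{\bf Step 4:} {\it Passage to the limit.}

Attach the index $i$ to the objects just constructed. The $\zeta^i$'s are dominated by the integrable function $Q(\bar\kappa+\sum_iM_i\chi_{\Omega_i})$. Along a subsequence, $(\lambda^i,\eta^i)\to(\lambda,\eta)$ and $\zeta^i\to\zeta$ weakly in $L^1$.

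Let $\mathcal G$ be the closure of the set of points $(t,x,\nabla_x\psi(t,x))$ at which the gradient exists and $\psi(t,x)>0$. If $\mu^i(\{t\})>0$, then $\psi^{\delta_i}(t,x_i^*(t))>2k_\psi\delta_i$, so $\psi(t,\cdot)>0$ on $x^*_i(t)+\delta_i\B$. Let $\tilde\mu^i$ be the image of the product of $\mu^i$ and the mollifying density under
$$
(t,y)\mapsto\big(t,\ x_i^*(t)+y,\ \nabla_x\psi(t,x_i^*(t)+y)\big).
$$
These measures have mass at most $2$ and are carried by one compact subset of $\mathcal G$. The $t$-marginal of $\tilde\mu^i$ is $\mu^i$, and the conditional mean of the third coordinate given $t$ is $\gamma^i(t)$. Along a subsequence they converge weakly to a measure carried by $\mathcal G\cap\{x=\bar x(t)\}$. Let $\mu$ be its $t$-marginal and $\gamma(t)$ its conditional mean. Then (e) holds, the support condition following from upper semicontinuity of $\psi$. Moreover $\int_{[S,t]}\gamma^i\,d\mu^i\to\int_{[S,t]}\gamma\,d\mu$ whenever $\mu(\{t\})=0$ or $t=T$.

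By (\ref{volt}), the $p^i$'s converge everywhere to a function $p$ satisfying the equation in (b). Also $q^i\to q$ boundedly, a.e. and at $T$. Condition (d), with $\eta=(p(S),-q(T))$, follows from (\ref{trans}), since $\partial g$ is bounded and $\partial g$ and $N_C$ have closed graphs. From (\ref{norm}), $\lambda^2+|\eta|^2+\mu(I)^2\ge1$, which gives (a).

Almost every $t$ lies in only finitely many $\Omega_i$. For such $t$ and large $i$, $\zeta^i(t)$ is within $\bar\kappa(t)|q^i(t)-q(t)|$ of an average of gradients of $H(t,\cdot,\bar u_\theta(t))$, taken over balls shrinking to $\bar x_\sigma(t)$. By upper semicontinuity of $\co\partial_zH$, the distance from $\zeta^i(t)$ to the compact convex set $\co\partial_zH(t,\bar x_\sigma(t),\bar u_\theta(t))$ tends to zero a.e. Mazur's Lemma gives the inclusion in (b).

Finally, (\ref{appW}) gives $\int q\cdot b_{v_l}\le0$ for all $l$. By density, (\ref{W}) holds for all regular $v$.

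{\bf Step 5:} {\it Proof of (c) and (c$^*$).}

Let $v$ be as in (c), and truncate $\{v,\bar u\}$. Each $v^R$ is regular, so it satisfies (\ref{W}). For each $t$, $v^R_\theta(t)$ is the value at $t$ of a mixture of $\{v,\bar u\}$. The functions $\bar H(t,v^R_\theta(t))$ therefore have a common integrable lower bound. Fatou's Lemma and (\ref{trunc}) give (\ref{W}) for $v$.

Suppose (c$^*$) is false. Because $\dot\theta_k\neq0$ a.e., $I$ is, up to a null set, a countable union of measurable sets on which $\theta_k$ is injective. Hence $\mathcal H$ is Lebesgue$\,\times\,$Borel measurable on the graph of $U$. By Aumann's selection theorem there are a selector $v$ and a set $E$ of positive measure on which $\mathcal H(s,v(s))>\mathcal H(s,\bar u(s))$. The measure of
$$
Y_r:=\bigcup_{k,l}\theta_k\big(\{t:0<|\theta_k(t)-\theta_l(t)|\le r\}\big)
$$
tends to zero as $r\downarrow0$. Replace $E$ by a subset of $E\setminus Y_r$ of positive measure and diameter at most $r$. Then no $e(t)$ contains two distinct points of $E$. All cuts in $E$ are empty, so $E$ is divisible.

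Put $v=\bar u$ outside $E$. After a truncation, which shrinks $E$ slightly, $v$ is regular. For each $t\in\widehat E$ there is exactly one $k$ with $t\in I_k$ and $s:=\theta_k(t)\in E$, and then $v_\theta(t)=\bar u_\theta^{s,v(s)}(t)$. By (\ref{area}),
$$
\int_I\big(\bar H(t,v_\theta(t))-\bar H(t,\bar u_\theta(t))\big)\,dt=\int_E\big(\mathcal H(s,v(s))-\mathcal H(s,\bar u(s))\big)\,ds>0.
$$
This contradicts (\ref{W}). The proof is complete. \qed

\section{Proofs of Theorems \ref{char} and \ref{suff}}

The first lemma finds a strongly ergodic piece in any set that is not divisible. It is a variant, requiring no ergodicity, of standard facts about asymptotically invariant sequences; compare \cite{JS}.

\begin{lem}\label{rigid}
If $E$ is not divisible, there exist $F\subset E$ with $|F|>0$, and $\delta>0$, such that $|\cut_F(A)|\ge\delta$ whenever $A\subset F$ and $|F|/4\le|A|\le|F|/2$.
\end{lem}

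\begin{proof}
Call $A\subset E$ {\it invariant} if $|\cut_E(A)|=0$. The invariant sets form a $\sigma$-algebra. Composition with $\theta_k$ is weak$^*$ continuous, so each $a\in\mathcal K(E)$ satisfies $a\circ\theta_k=a\circ\theta_l$ a.e. on $\theta_k^{-1}(E)\cap\theta_l^{-1}(E)$. Its level sets are therefore invariant.

Choose $a\in\mathcal K(E)$ minimizing the weak$^*$ lower semicontinuous functional $\int_E(1-2a)^2$. The invariant set $F_0=\{t\in E:a(t)\ne1/2\}$ has positive measure, since $E$ is not divisible. For $b\in\mathcal K(E)$, comparison with $a+b-2ab\in\mathcal K(E)$ gives
$$
\int_E(1-2a)^2(1-2b)^2\,dt\ge\int_E(1-2a)^2\,dt.
$$
So $b\in\{0,1\}$ a.e. on $F_0$. Weak$^*$ convergence of indicator functions to an indicator function implies $L^1$ convergence. Hence every sequence of subsets of $F_0$ that is asymptotically invariant in $E$ has a subsequence converging in measure to an invariant set.

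The $\sigma$-algebra of invariant subsets of $F_0$ must then have an atom $F$. Otherwise repeated bisection would give infinitely many invariant sets whose pairwise symmetric differences have measure $|F_0|/2$.

If the assertion failed for $F$, there would be $A_\nu\subset F$ with $|F|/4\le|A_\nu|\le|F|/2$ and $|\cut_F(A_\nu)|\to0$. Since $\cut_E(A_\nu)\subset\cut_F(A_\nu)\cup\cut_E(F)$, a subsequence would converge to an invariant subset of $F$ with measure in $[|F|/4,|F|/2]$. This is impossible for an atom.
\end{proof}

The second lemma turns a lower bound on cuts into a counterexample.

\begin{lem}\label{barrier}
Let $G\subset F\subset I$ with $|G|>0$, let $\phi:I\to[0,\infty)$ be measurable, and let $\delta>0$. Suppose that
$$
\int_{\cut_F(A)}\phi\,dt\ge\delta\quad\mbox{whenever $A\subset F$ and }\ |G|/4\le|A\cap G|\le|G|/2.
$$
Then there is a problem $(P)$ with a global minimizer $(\bar x,\bar u)$, satisfying (H1)--(H4), with these properties. We have $\psi\equiv-1$. The functions $f$ and $L$ are independent of the state, $|f|\le\chi_G$ and $|L|\le\phi+\delta\chi_G/|G|$. The function $v=\chi_F$ is a selector that agrees with $\bar u$ outside $F$. For every multiplier set, $\bar H(t,v_\theta(t))$ is bounded and (\ref{W}) is false.
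\end{lem}

\begin{proof}
Put $c=\delta/|G|$, $\mathcal A=\{A\subset F:|A\cap G|\le|G|/2\}$ and
$$
J(A)=\int_{\cut_F(A)}\phi\,dt-c\,|A\cap G|.
$$
Starting with $A_0=\emptyset$, choose $A_\nu\in\mathcal A$ such that
\begin{equation}\label{greedy}
A_\nu\supset A_{\nu-1},\qquad J(A_\nu)\le0,\qquad J(A_\nu)\le\inf\{J(B):B\in\mathcal A,\ B\supset A_{\nu-1}\}+1/\nu.
\end{equation}
Let $A^*=\bigcup_\nu A_\nu\in\mathcal A$. Each $e(t)$ is finite, so the indicator functions of $\cut_F(A_\nu)$ converge pointwise to that of $\cut_F(A^*)$. By Fatou's Lemma, $J(A^*)\le0$, and $J(A^*)\le J(B)$ for all $B\in\mathcal A$ containing $A^*$. The hypothesis forces $|A^*\cap G|<|G|/4$. Hence
$$
J(A^*)>-\delta/4>-\delta=J(F).
$$

Take $n=m=1$, $g=0$, $C=\{0\}\times(-\infty,|G|/2]$ and $U(t)=\{\chi_{A^*}(t),\chi_F(t)\}$. For $w\in\{0,1\}^{N+1}$ put
$$
f(t,w)=\chi_G(t)w_0,\qquad L(t,w)=\phi(t)\max_{k,l}\big\{\chi_F(\theta_k(t))\chi_F(\theta_l(t))|w_k-w_l|\big\}-c\,\chi_G(t)w_0,
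$$
and put $f=L=0$ for other $w$. The selectors are the functions $\chi_B$ with $A^*\subset B\subset F$. The cost of $\chi_B$ is $J(B)$, and the endpoint constraint says that $B\in\mathcal A$. So $\bar u=\chi_{A^*}$ is a global minimizer, and the right endpoint constraint is inactive. Every multiplier set therefore has $\mu=0$, $p\equiv0$ and $\lambda>0$. Inequality (\ref{W}) for $v=\chi_F$ then reads $J(F)\ge J(A^*)$, which is false.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{char}]
Subsets of divisible sets are divisible, so (i) implies (ii) by Thm.~\ref{main}. If (i) fails, take $F$ and $\delta$ from Lemma \ref{rigid} and apply Lemma \ref{barrier} with $G=F$ and $\phi\equiv1$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{suff}]
It suffices to find, for each $\eta>0$, a measurable $r:I\to\R$ under which preimages of null sets are null, and which is constant on $e(t)$ for all $t$ outside a set of measure less than $\eta$. Indeed, the sets $A_\nu=\{t:\sin(\nu r(t))>0\}$ then satisfy $|\cut_I(A_\nu)|<\eta$. Also $\chi_{A_\nu}\to1/2$ weakly$^*$, because composition with $r$ is weak$^*$ continuous. A diagonal argument shows that $I$ is divisible.

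(i): The case $N=0$ is trivial. If $N=1$, take $s>0$. Let $\vartheta(t)=\theta_1(t)$ when $t-\theta_1(t)\ge s$, and $\vartheta(t)=t$ otherwise. Let $r$ be an iterate of $\vartheta$ of order greater than $|I|/s$. Then $r\circ\vartheta=r$. So $r$ is constant on $e(t)$ unless $0<t-\theta_1(t)<s$, and the measure of this exceptional set tends to zero with $s$.

(ii): We use the following theorem \cite{CFW}. The orbit equivalence relation of a countable amenable group, acting on a standard measure space and preserving null sets, is, after removal of an invariant null set, an increasing union of Borel equivalence relations $\mathcal R_\nu$ with finite classes.

Let $r_\nu(t)$ be the least element of the $\mathcal R_\nu$-class of $t$. For a null set $Z$, $r_\nu^{-1}(Z)\subset\Gamma Z$ is null. For a.e. $t$, $r_\nu$ is constant on $e(t)$ once $\nu$ is large. So we may take $r=r_\nu$ with $\nu$ large.

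For the last assertion, note that a group generated by finitely many affine bijections of $\R$ is solvable, and one generated by commuting maps is abelian. Both kinds are amenable.
\end{proof}

\section{Proof of Theorem \ref{example}}

We use the following special case of \cite[Cor.~G]{BIS}. It is stated there for $SL_2(\R)$ acting on the projective line; we have applied the Cayley transform.

\begin{thm}[Boutonnet, Ioana and Salehi Golsefidy]\label{bis}
Let $\Gamma$ be a dense subgroup of $SU(1,1)$ whose elements have algebraic entries, acting on the unit circle by M\"obius maps. There exist a finite set $\Sigma\subset\Gamma$ and $\kappa_0>0$ such that $|\bigcup_{g\in\Sigma}gB|\ge(1+\kappa_0)|B|$ for every subset $B$ of the circle with arc length measure $|B|\le\pi$.
\end{thm}

In this section $\theta_k(t)=t-h_k(t)$ for all $t\in\R$.

{\bf Step 1:} {\it Expansion on the circle.}

With $z=e^{it}$ we have $e^{i\theta_1(t)}=-z$ and $e^{i\theta_2(t)}=e^{-i\beta}(z+a)/(1+az)$. So $\theta_1$ and $\theta_2$ are diffeomorphisms of $\R$ lifting the M\"obius maps of
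$$
g_1=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
g_2=\frac1{\sqrt{1-a^2}}\begin{pmatrix}e^{-i\beta/2}&ae^{-i\beta/2}\\ae^{i\beta/2}&e^{i\beta/2}\end{pmatrix}.
$$
These matrices lie in $SU(1,1)$ and have algebraic entries. Let $\Gamma$ be the group they generate.

Since $(\operatorname{tr}g_2)^2=\tau<4$, $g_2$ is elliptic. It has infinite order, since otherwise the rational number $\tau$ would be an algebraic integer. The closure of $\Gamma$ therefore contains all rotations about the fixed point $z_0$ of $g_2$ in the unit disc, and $z_0\ne0$ because $a\ne0$. Conjugating by $g_1$, we see that it also contains the rotations about $-z_0$. Its Lie algebra thus contains two independent elliptic elements. A two-dimensional subalgebra of $\mathfrak{sl}_2(\R)$ is conjugate to the upper triangular one and has no elliptic element. Hence $\Gamma$ is dense.

By Thm.~\ref{bis}, $\kappa_0|B|\le\sum_{g\in\Sigma}|gB\triangle B|$ when $|B|\le\pi$. Write each $g\in\Sigma$ as a word in the generators. Each M\"obius map is Lipschitz, and $gg'B\triangle B\subset g(g'B\triangle B)\cup(gB\triangle B)$. Consequently there is $C_1$ such that
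\begin{equation}\label{circle}
|B|\le C_1\sum_{k=1}^2|g_k^{-1}B\triangle B|\quad\mbox{whenever }|B|\le\pi.
\end{equation}

{\bf Step 2:} {\it Expansion on $[0,T)$, uniformly in $T$.}

Let $T$ be a positive multiple of $2\pi$, and let $A\subset[0,T)$ with $|A|\le\pi$. Put $D_k=\{t\in[0,T):\chi_A(t)\ne\chi_A(\theta_k(t))\}$. We claim that
\begin{equation}\label{line}
|A|\le C_2(|D_1|+|D_2|),
\end{equation}
with $C_2$ independent of $A$ and $T$.

Fix an integer $d$ with $h_1,h_2\le2\pi d$. For $0\le l<T/2\pi$ put
$$
W_l=[2\pi l,2\pi(l+1)),\qquad W_l'=[2\pi(l-d),2\pi(l+1)),\qquad B_l=(A\cap W_l)+2\pi\Z.
$$
If $t\in W_l'\cap(A\triangle B_l)$, then $\chi_A(t)\ne\chi_A(t+2\pi j)$, where $j\in\{1,\dots,d\}$ is such that $t+2\pi j\in W_l$. One of $t+\pi,t+2\pi,\dots,t+2\pi j$ then lies in $D_1\cap W_l'$. (Recall that $\chi_A$ vanishes at negative times.) Hence
$$
|W_l'\cap(A\triangle B_l)|\le2d\,|D_1\cap W_l'|.
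$$
If $t\in W_l$ and $\chi_{B_l}(t)\ne\chi_{B_l}(\theta_k(t))$, then either $t\in D_k$ or $\theta_k(t)\in W_l'\cap(A\triangle B_l)$. Apply (\ref{circle}) to the image of $B_l$ in the circle. Since $\theta_k^{-1}$ is Lipschitz, we get
$$
|A\cap W_l|\le C_3\big(|D_1\cap W_l'|+|D_2\cap W_l'|\big),
$$
with $C_3$ depending only on the delays. Each point lies in at most $d+1$ of the $W_l'$. Summing over $l$ proves (\ref{line}).

{\bf Step 3:} {\it The minimizer and its multipliers.}

Write the cost as $P(u)-c\int u$. For $r,s\in[0,1]$ we have $\varphi(r,s)\ge0$, and $\varphi(r,s)\ge r$ if $r\le1/2$. Also $\varphi(r,s)\ge1/2$ if exactly one of $r,s$ exceeds $1/2$, because $1-2\varphi(r,s)=(1-2r)(1-2s)$.

Let $u$ be feasible and $A=\{t\in[0,T):u(t)>1/2\}$. Then $|A|\le2x(T)\le2<\pi$, and (\ref{line}) gives
$$
\int_0^Tu\,dt\le|A|+\int_{[0,T)\setminus A}u\,dt\le(2C_2+1)P(u).
$$
Take $c=1/(2C_2+2)$. The cost is then positive unless $u=0$ a.e., so $\bar u\equiv0$ is the unique minimizing control.

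The right endpoint constraint is inactive, and $f$ and $L$ do not depend on the state. So every multiplier set has $\mu=0$, $p\equiv0$ and $\lambda>0$. Inequality (\ref{W}) for $v=\chi_{[0,T]}$ then reads $P(v)-cT\ge0$. But $\varphi(1,1)=0$, so $P(v)\le4\pi d$. The inequality is false for $T>4\pi d/c$. \qed

\section{Proof of Theorem \ref{unbounded}}

{\bf Step 1:} {\it Sufficiency in (A).}

Take the multipliers of Thm.~\ref{main} and a selector $v$ with $\bar H(t,v_\theta(t))$ integrable. Let $\phi(t)$ be the maximum of $|\bar H(t,w(t))|$ over the mixtures $w$ of $\{v,\bar u\}$. Given $\eta>0$, choose $A$ as in (\ref{exh}). Let $v'$ equal $v$ on $A$ and $\bar u$ elsewhere. Along each mixture of $\{v',\bar u\}$, $|\bar H|$ is at most the integrable function $\phi\chi_{\widehat A}+|\bar H(t,\bar u_\theta(t))|$. So (c) applies to $v'$, and gives
$$
\int_{\{t:\,e(t)\subset A\}}\big(\bar H(t,v_\theta(t))-\bar H(t,\bar u_\theta(t))\big)\,dt\le2\int_{\cut_I(A)}\phi\,dt<2\eta.
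$$
As $\eta\downarrow0$, the measure of the set $\widehat{I\setminus A}$ omitted on the left tends to zero. This proves (\ref{W}).

{\bf Step 2:} {\it Necessity in (A).}

Divisibility is necessary by Thm.~\ref{char}. Suppose that, for some $\phi$ and $\eta$, no set satisfies (\ref{exh}). Put $c=\eta/(2|I|)$ and
$$
\mathcal A=\Big\{A\subset I:\int_{\widehat A}\phi\,dt<\infty\Big\},\qquad J(A)=\int_{\cut_I(A)}\phi\,dt-c|A|.
$$
Choose $A_\nu\in\mathcal A$ as in (\ref{greedy}) and let $A^*=\bigcup_\nu A_\nu$. Since $J(A_\nu)\le0$, the last two conditions in (\ref{exh}) hold for $A_\nu$, so $|I\setminus A_\nu|\ge\eta$. Using Fatou's Lemma, we get $0\ge J(A^*)>-c|I|=J(I)$.

Take $B\in\mathcal A$. Then $A_\nu\cup B\in\mathcal A$ and $J(A_\nu\cup B)-J(A_\nu)\ge-1/\nu$. The two cuts involved agree outside $\widehat B$. By dominated convergence, $J(A^*\cup B)\ge J(A^*)$.

Let $\bar u=\chi_{A^*}$, and define $g$, $\psi$, $U$ and $L$ as in Lemma \ref{barrier} with $F=G=I$. Take $C=\{0\}\times\R$. Put $f(t,w)=0$ if $w=\bar u_\theta(t)$, and $f(t,w)=\phi(t)$ otherwise. A selector $\chi_{A^*\cup B}$ with $B\cap A^*=\emptyset$ has a trajectory only if $B\in\mathcal A$. So $\bar u$ is a global minimizer. Every multiplier set has $\mu=0$, $p\equiv0$ and $\lambda>0$. For $v\equiv1$ the Hamiltonian is bounded, and (\ref{W}) reads $J(I)\ge J(A^*)$, which is false.

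{\bf Step 3:} {\it The case $r\le2$ of (B).}

By Thm.~\ref{suff} and part (A), we need only show that $I$ is exhaustible. After rescaling time, the delays lie in $\Z+\alpha\Z$ for some irrational $\alpha$. Write $[t]$ for the class of $t$ in $\T=\R/\Z$. Choose an integer $b$ such that every $[h_k]$ lies in $\Lambda=\{[j\alpha]:|j|\le b\}$. Given $\phi$ and $\eta$, put
$$
\phi^*(y)=\max\{\phi(t):t\in I,\ [t]\in y+\Lambda\}.
$$
This is a maximum over a finite set, taken to be $0$ if the set is empty. Choose $R_0>0$ with $|\{\phi^*\le R_0\}|>0$. Then choose $B\subset\{\phi^*\le R_0\}$ such that
$$
0<R_0(2b+1)(|I|+1)\,|B|<\eta.
$$
Rotation by $\alpha$ is ergodic. So the visits to $B$ split almost every orbit into finite blocks of consecutive points, each beginning at a point of $B$. Let $Y_R$ be the union of the blocks on which $\phi^*\le R$, and let $A=\{t\in I:[t]\in Y_R\}$.

For large $R$ we have $|I\setminus A|<\eta$. By the definition of $\phi^*$, $\phi\le R$ on $\widehat A$. For a.e. $t\in\cut_I(A)$, the points $[t]$ and $[\theta_k(t)]$ lie in different blocks for some $k$. Then $[t]\in B+\Lambda$, and so $\phi(t)\le R_0$. The set of $t\in I$ with $[t]\in B+\Lambda$ has measure at most $(2b+1)(|I|+1)|B|$. Thus (\ref{exh}) holds.

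{\bf Step 4:} {\it The case $r\ge3$ of (B).}

Rescale time so that $h=1$. Then $I=[-1,T]$ with $T\ge1$, and there are delays $\alpha,\beta\in(0,1)$ such that $1,\alpha,\beta$ are rationally independent. Identify $G=[0,1)$ with $\T$. Let $\phi_0$ be the weight of Lemma \ref{weight} in the Appendix. Put
$$
\phi(t)=\phi_0(t)+\phi_0(t+\alpha)+\phi_0(t+\beta)\ \mbox{ on }G,\qquad\phi=0\ \mbox{ elsewhere}.
$$
Take $A\subset I$, and put $B=A\cap G$ and $D=\cut_I(A)\cap G$. Suppose $t\in G$, and that neither $t$ nor $t-\alpha$ (mod $1$) lies in $D$. Then
$$
\chi_B(t)=\chi_A(t-\alpha)=\chi_B(t-\alpha\ \mathrm{mod}\ 1).
$$
When $t<\alpha$, the second equality uses the delay $1$ at time $t-\alpha+1$. The same holds for $\beta$. In the notation of the Appendix, therefore, $\mathrm{bd}\,B\subset D\cup(D+\alpha)\cup(D+\beta)$ in $\T$. If $1/4\le|B|\le1/2$, Lemma \ref{weight} gives
$$
\int_{\cut_I(A)}\phi\,dt\ge\int_{\mathrm{bd}\,B}\phi_0\,dy\ge\frac18.
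$$
Lemma \ref{barrier}, with $F=I$, now supplies the counterexample. Its data $f$ and $L$ vanish for $t<0$, so it is a problem of the form considered in \cite{BV}. \qed

\section{Appendix}

We prove the weighted inequality used in the last step. The nested grids in the proof were suggested by constructions of one-ended spanning trees in measured graphs; see \cite{CGMT}. Let $1,\alpha,\beta$ be rationally independent. For $B\subset\T$ put
$$
\mathrm{bd}\,B:=\{y:\chi_B(y)\ne\chi_B(y-\alpha)\ \mbox{ or }\ \chi_B(y)\ne\chi_B(y-\beta)\}.
$$

\begin{lem}\label{weight}
There is a measurable $\phi_0:\T\to[0,\infty)$ such that, for all $B\subset\T$,
$$
\min\{|B|,1-|B|\}\le\frac18+\int_{\mathrm{bd}\,B}\phi_0\,dy.
$$
\end{lem}

\begin{proof}
Fix $\ell\ge0$. By Kronecker's Theorem there are nonzero integers $r,r'$ such that, modulo $1$, $(r\alpha,r\beta)$ is as close as we please to $(-2^{-\ell},0)$ and $(r'\alpha,r'\beta)$ is as close as we please to $(0,-2^{-\ell})$. Define
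$$
c_\ell(y)=\big(\lfloor2^\ell ry\rfloor,\lfloor2^\ell r'y\rfloor\big)\in(\Z/2^\ell\Z)^2.
$$
If the approximations are good enough, then outside a set $X_\ell$ with $|X_\ell|\le8^{-\ell}/128$ we have
$$
c_\ell(y-\alpha)=c_\ell(y)+(1,0),\qquad c_\ell(y-\beta)=c_\ell(y)+(0,1).
$$
Let $G_\ell$ be the set on which some coordinate of $c_\ell$ vanishes. Then $G_0=\T$ and $|G_\ell|\le2^{1-\ell}$. By the Borel--Cantelli Lemma,
$$
\phi_0:=\sum_{\ell\ge0}4^{\ell+1}\chi_{G_\ell\cup G_{\ell+1}}
$$
is finite a.e. Redefine it as $0$ on the exceptional set.

Take $B\subset\T$. Consider the square arrays
$$
Q_\ell(y)=\{y-i\alpha-j\beta:\ 0\le i,j<2^{\ell+1}\}.
$$
Call $y$ {\it good} if, for every $\ell$, $Q_\ell(y)$ is disjoint from $X_\ell\cup X_{\ell+1}$ and from $\mathrm{bd}\,B\cap(G_\ell\cup G_{\ell+1})$. Each array has $4^{\ell+1}$ points. So the set of points that are not good has measure at most
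$$
\sum_{\ell\ge0}4^{\ell+1}\big(|X_\ell|+|X_{\ell+1}|\big)+\int_{\mathrm{bd}\,B}\phi_0\,dy\le\frac18+\int_{\mathrm{bd}\,B}\phi_0\,dy.
$$
It remains to show that $\chi_B$ is a.e. constant on the good set.

Let $y$ be good, and put $Y_\ell(y)=Q_\ell(y)\cap(G_\ell\cup G_{\ell+1})$. The array avoids $X_\ell\cup X_{\ell+1}$. Hence each of $G_\ell$ and $G_{\ell+1}$ meets it in a union of complete rows and columns, with at least one row and one column. So $Y_\ell(y)$ is connected by steps $\pm\alpha,\pm\beta$. It avoids $\mathrm{bd}\,B$, so $\chi_B$ is constant on it. The sets $Y_\ell(y)$ and $Y_{\ell+1}(y)$ both contain the nonempty set $Q_\ell(y)\cap G_{\ell+1}$, and $y\in Y_0(y)$. Thus $\chi_B=\chi_B(y)$ on every $Y_\ell(y)$.

Suppose $y$ and $y'=y-i\alpha$ are both good, where $i\ge0$. If $2^{\ell+1}>i$, the arrays $Q_\ell(y)$ and $Q_\ell(y')$ share the line $\{y'-j\beta:0\le j<2^{\ell+1}\}$, which meets $G_\ell$. So $Y_\ell(y)\cap Y_\ell(y')\neq\emptyset$ and $\chi_B(y)=\chi_B(y')$. By ergodicity of rotation by $\alpha$, the good set cannot meet both $B$ and its complement in positive measure.
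\end{proof}

\end{document}
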